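\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Common divisors of exponential sequences with independent exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ and $b$ be integers greater than 1. We show that $\gcd(a^m-1,b^n-1)$ equals $\gcd(a-1,b-1)$ for a positive proportion of the pairs $(m,n)$. This is the two-exponent form of a conjecture of Ailon and Rudnick. The same holds for any family of strong divisibility sequences under a growth condition, and this condition is sharp. We also prove an analogue of Ekedahl's geometric sieve for the points $(a_1^{n_1},\dots,a_g^{n_g})$. As an application, the greatest common divisor of two coprime polynomials at these points, away from the primes dividing the bases, has a limiting distribution.
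\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bugeaud, Corvaja and Zannier \cite{BCZ} says that if $a,b>1$ are multiplicatively independent integers, then $\log\gcd(a^n-1,b^n-1)=o(n)$. Usually this greatest common divisor should be far smaller. Ailon and Rudnick \cite{AR} conjectured that it equals 1 for infinitely many $n$ when $\gcd(a-1,b-1)=1$. Silverman \cite{Sil1} extended the conjecture to elliptic divisibility sequences and to algebraic groups.

The upper bound survives when the exponents vary independently. Corvaja and Zannier \cite{CZ1}, and Hern\'andez and Luca \cite{HL}, proved that $\log\gcd(a^m-1,b^n-1)=o(\max(m,n))$. Levin \cite{Lev} obtained a bound of this kind for coprime polynomials at $S$-unit points, and an elliptic analogue is proved in the recent preprint \cite{ab}. These inequalities are instances of Vojta's conjecture \cite{Sil1}, and they leave room for very large common divisors. For polynomials over $\mathbb{C}$ in place of $a$ and $b$, Ostafe \cite{Ost} bounded the greatest common divisor independently of both exponents. No such bound holds for integers. The smallest value $\gcd(a-1,b-1)$ does occur infinitely often, for instance when $m=1$ and $n$ is a large prime. This leads to the two-exponent form of the problem of Ailon and Rudnick: is the smallest value taken by a positive proportion of the pairs $(m,n)$?

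The corresponding question for coprime polynomials at integer points is answered by the geometric sieve of Ekedahl \cite{Eke} and Poonen \cite{Poo}. Densities for $\gcd(n,u_n)$, with $u_n$ a linear recurrence, were found by Sanna \cite{San} and by Sanna and Tron \cite{ST}. With two exponential sequences there is a new obstacle. Let $e_a(p)$ be the order of $a$ modulo $p$. The prime $p$ divides both $a^m-1$ and $b^n-1$ for a proportion $1/(e_a(p)e_b(p))$ of the pairs, so a direct sieve needs the sum of these numbers to converge. The standard estimate allows $e/\log e$ primes of order $e$, and it only bounds this sum by the divergent series $\sum 1/(e\log e)$. We are not aware of an earlier proof that the smallest value is taken with positive upper density for any multiplicatively independent $a$ and $b$.

In this paper we answer the question for all $a$ and $b$ without proving that the sum converges. We fix one exponent $m$ and bound the proportion of bad values of the other by $\sum_{e\mid m}1/\log(2e)$. The mean of this divisor sum is unbounded, but its moments of order less than 1 are bounded. This use of the typical number of divisors goes back to Erd\H{o}s's work on sets of multiples \cite{Erd}; see \cite{HaT}. It brings in the constant
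\[
\delta=1-\frac{1+\log\log 2}{\log 2}=0.086\ldots
\]
of the multiplication table problem \cite{Ford}. Throughout, the density of a set $\mathcal{A}\subseteq\N^g$ is the limit of $N^{-g}\#(\mathcal{A}\cap[1,N]^g)$, and upper density is defined in the same way. Our first result is the following.

\begin{theorem}\label{main1}
Let $a,b>1$ be integers. The pairs $(m,n)$ with
\[
\gcd(a^m-1,b^n-1)=\gcd(a-1,b-1)
\]
have a density, and it is at least $c/(\log ab)^2$ for an absolute constant $c>0$. More generally, every value of $\gcd(a^m-1,b^n-1)$ that occurs once occurs with positive density, and these densities add up to 1.
\end{theorem}

The diagonal $m=n$ has density zero, so Theorem \ref{main1} does not settle the original conjecture of Ailon and Rudnick.

A sequence $u(n)$ of positive integers is a strong divisibility sequence if $\gcd(u(m),u(n))=u(\gcd(m,n))$ for all $m,n\geq1$. In Section \ref{sec3}, we obtain Theorem \ref{main1} as a boundary case of the next theorem, which finds the exact range of growth rates where such a statement holds.

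\begin{theorem}\label{main2}
Let $g\geq 2$ and $\kappa_1,\dots,\kappa_g>0$. For strong divisibility sequences $u_1,\dots,u_g$, put $D(\bn)=\gcd(u_1(n_1),\dots,u_g(n_g))$.
\begin{itemize}
\item[(a)] Assume that $\sum_i 1/(\kappa_i+1)\geq 1$, and that $\log u_i(n)\leq Hn^{\kappa_i}$ for all $i$ and $n$, where $H\geq1$. Then for every $d$ the set $\{\bn: D(\bn)=d\}$ has a density $c_d$, which is positive unless the set is empty, and $\sum_d c_d=1$. For $d=D(1,\dots,1)$ we have $c_d\gg H^{-g}$, with a constant depending only on $g$ and the $\kappa_i$.
\item[(b)] If $\sum_i 1/(\kappa_i+1)<1$, there are strong divisibility sequences with $\log u_i(n)\ll n^{\kappa_i}$ for which all the sets $\{\bn: D(\bn)=d\}$ have density zero.
\end{itemize}
\end{theorem}

In Section \ref{sec4}, we replace $x_1-1$ and $x_2-1$ by arbitrary coprime polynomials in any number of variables. We combine our divisor estimate with Ekedahl's elimination argument and with a bound of Corvaja and Zannier \cite{CZ2} for curves over finite fields. Write $\ba^{\bn}=(a_1^{n_1},\dots,a_g^{n_g})$.

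\begin{theorem}\label{main3}
Let $K$ be a number field, and let $a_1,\dots,a_g\in K^*$ be elements none of which is a root of unity. Let $F,G\in K[x_1^{\pm1},\dots,x_g^{\pm1}]$ be non-zero and coprime. For $y\geq 2$, the set of $\bn\in\N^g$ such that some prime ideal of norm greater than $y$ divides both $F(\ba^{\bn})$ and $G(\ba^{\bn})$ has upper density $O((\log y)^{-\delta})$. The implied constant depends on $K$, $F$, $G$ and the $a_i$.
\end{theorem}

No independence of the $a_i$ is assumed. In the last section, we deduce the limiting distribution of the greatest common divisor, and we give applications to $S$-units and to elliptic divisibility sequences.

\section{Preliminaries}

Let $K$ be a number field, and let $h$ be the absolute logarithmic height. A prime ideal $\p$ divides $\alpha\in K$ if $\ord_\p\alpha>0$. Its norm is $\Nm\p$ and its residue field is $\F_\p$. For $\alpha\neq0$ we have
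\begin{equation}\label{weight}
\sum_{\p\mid\alpha}\log\Nm\p\leq[K:\Q]\,h(\alpha).
\end{equation}

\begin{lemma}\label{count}
Let $W,y\geq 1$. Let $\mathcal{P}$ be a set of primes of $K$ of norm greater than $y$ with $\sum_{\p\in\mathcal{P}}\log\Nm\p\leq W$. Then $\#\mathcal{P}\ll_K W/\log(2yW)$.
\end{lemma}

\begin{proof}
There are $O(\sqrt W)$ primes of norm at most $\sqrt W$, and every other prime has $\log\Nm\p\gg\log(2W)$. Hence $\#\mathcal{P}\ll W/\log(2W)$. Also $\log\Nm\p\gg\log(2y)$ on $\mathcal{P}$, so $\#\mathcal{P}\ll W/\log(2y)$. The smaller of these two bounds gives the lemma.
\end{proof}

For $a\in K^*$, let $e_a(\p)$ be the order of $a$ modulo $\p$. For a finitely generated group $V\subset K^*$, let $V_\p$ be its image in $\F_\p^*$. We always leave out the finitely many primes at which these are not defined. Part (c) of the next lemma is due to Matthews \cite{Mat}.

\begin{lemma}\label{orders}
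Let $a\in K^*$ be of infinite order, and let $V$ have rank at least 2. With constants depending on $K$, $a$ and $V$, the following hold for $y,E\geq1$.
\begin{itemize}
\item[(a)] There are $O(e/\log(2ye))$ primes with $\Nm\p>y$ and $e_a(\p)=e$.
\item[(b)] We have $e_a(\p)\gg\log\Nm\p$, and there are $O(E^2)$ primes with $e_a(\p)\leq E$.
\item[(c)] There are $O(E^{3/2})$ primes with $\#V_\p\leq E$.
\end{itemize}
\end{lemma}

\begin{proof}
A prime with $e_a(\p)=e$ divides $a^e-1$, which is non-zero and has height $O(e)$. So (a) and (b) follow from \eqref{weight} and Lemma \ref{count}. For (c), take multiplicatively independent $b,c\in V$. If $\#V_\p\leq E$, two of the elements $b^ic^j$ with $0\leq i,j\leq\sqrt E$ are congruent modulo $\p$. Hence $\p$ divides some $b^ic^j-1$ with $0<\max(|i|,|j|)\leq\sqrt E$. There are $O(E)$ such numbers, each non-zero and of height $O(\sqrt E)$.
\end{proof}

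We now come to the divisor sums. Fix
\[
s=-\frac{\log\log2}{\log 2}=0.528\ldots,\qquad\text{so that}\qquad 2^s-1-s=-\delta.
\]
We shall use $\min(1,t)\leq t^s$ and $(\sum t_j)^s\leq\sum t_j^s$ for non-negative numbers. Let $\mu$ be the Haar probability measure on $\widehat{\Z}$. For $z\geq2$, let $\Omega_z\subset\widehat\Z$ be the set of elements divisible by no prime $q\leq z$, and let $\mu_z$ be the restriction of $\mu$ to $\Omega_z$, normalized to have mass 1. Under $\mu_z$, a positive integer $e$ divides $n$ with probability $1/e$ if $e$ has no prime factor $q\le z$, and with probability 0 otherwise. Put
\[
\Delta_y(n)=\sum_{e\mid n}\frac1{\log(ye)}\quad(n\in\N),\qquad
\Delta_z^*(n)=\sum_{e\mid n,\ e>z}\frac1{\log e}\quad(n\in\widehat\Z).
\]

\begin{lemma}\label{moment}
For $y,z\geq2$ and $N\geq1$, with absolute constants,
\[
\sum_{n\leq N}\Delta_y(n)^s\ll \frac{N}{(\log y)^{\delta}},\qquad
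\int\Delta_z^*(n)^s\,d\mu_z(n)\ll\frac1{(\log z)^{s}}.
\]
\end{lemma}

\begin{proof}
Let $\tau_T(n)=\prod_{q\leq T}(\ord_q(n)+1)$, the product being over primes. This is at least the number of divisors $e\leq T$ of $n$. We have $\tau_T(n)^s=\sum_{d\mid n}w(d)$, where $w$ is multiplicative,
\[
w(q^k)=(k+1)^s-k^s\in[0,1]\quad(q\leq T),
\]
and $w(q^k)=0$ for $q>T$. Therefore, by Mertens' theorem,
\begin{equation}\label{tau1}
\frac1N\sum_{n\leq N}\tau_T(n)^s\leq\sum_d\frac{w(d)}d=\prod_{q\leq T}\left(1+\frac{2^s-1}{q}+O(q^{-2})\right)\ll(\log T)^{2^s-1}
\end{equation}
for $T\geq2$. Under $\mu_z$ only the primes $z<q\leq T$ remain in the product, so for $T\geq z$,
\begin{equation}\label{tau2}
\int\tau_T(n)^s\,d\mu_z(n)\ll\left(\frac{\log T}{\log z}\right)^{2^s-1}.
\end{equation}

Put $T_j=y^{2^j}$. Splitting the divisors of $n$ at the points $T_j$ gives
\[
\Delta_y(n)\leq2\sum_{j\geq0}\frac{\tau_{T_j}(n)}{\log T_j}.
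\]
By \eqref{tau1}, the mean of $\Delta_y(n)^s$ is $\ll\sum_{j\geq0}(2^j\log y)^{-\delta}\ll(\log y)^{-\delta}$.

With $T_j=z^{2^j}$, the same splitting gives $\Delta_z^*(n)\leq2\sum_{j\geq1}\tau_{T_j}(n)/\log T_j$. By \eqref{tau2}, the integral is $\ll(\log z)^{-s}\sum_{j\geq1}2^{-j\delta}\ll(\log z)^{-s}$.
\end{proof}

The last lemma is needed only for Theorem \ref{main3}.

\begin{lemma}[Corvaja--Zannier]\label{CZ}
Let $L\geq1$, and let $p>L$ be a prime. Let $C\subset\Gm^2$ be an irreducible curve over $\overline{\F}_p$, defined by a polynomial of degree at most $L$ in each variable. Assume that $C$ is not a translate of a subtorus. If $e$ and $f$ are prime to $p$, the number of points of $C$ with $x_1^e=x_2^f=1$ is
\[
O_L\left((ef)^{1/3}+ef/p\right).
\]
\end{lemma}

This is a weak form of \cite[Theorem 2]{CZ2}. That theorem concerns rational functions $u,v$ on a smooth projective curve in characteristic $p$ which have non-zero differentials and are multiplicatively independent modulo constants. It bounds the number of common zeros of $u-1$ and $v-1$ by
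\[
\max\left\{3(2\chi\deg u\deg v)^{1/3},\ 12\deg u\deg v/p\right\},
\]
where $\chi$ is twice the genus, minus 2, plus the number of points where $u$ or $v$ has a zero or a pole. We take $u=x_1^e$ and $v=x_2^f$ on the smooth projective model of $C$. The functions $x_1$ and $x_2$ are non-constant of degree at most $L<p$, so the differentials are non-zero, and $\chi=O_L(1)$.

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec3}

Theorem \ref{main1} is the case $g=2$, $\kappa_1=\kappa_2=1$, $H=\log ab$ of Theorem \ref{main2}(a), applied to $a^n-1$ and $b^n-1$. So we only have to prove Theorem \ref{main2}. Put $\theta_i=1/(\kappa_i+1)$. In the first three subsections we assume the hypotheses of part (a), and implied constants depend only on $g$ and the $\kappa_i$.

Call a prime power $q$ \emph{admissible} if it divides some term of each of the $g$ sequences. In this case let $r_i(q)$ be the least $n$ with $q\mid u_i(n)$. By the strong divisibility property, $q\mid u_i(n)$ if and only if $r_i(q)\mid n$. Hence
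\begin{equation}\label{rank}
q\mid D(\bn)\quad\Longleftrightarrow\quad r_i(q)\mid n_i\ \text{ for all } i.
\end{equation}
No other prime power divides any $D(\bn)$.

\subsection{Large primes}

The \emph{type} of an admissible $q$ is the least index $i$ for which $r_i(q)^{\kappa_i+1}$ is minimal. If $q$ has type $i$, then $r_j(q)\geq r_i(q)^{(\kappa_i+1)\theta_j}$ for every $j$. Since $\sum_{j\neq i}\theta_j\geq1-\theta_i=\kappa_i/(\kappa_i+1)$, we obtain
\begin{equation}\label{type}
\prod_{j\neq i}r_j(q)\geq r_i(q)^{\kappa_i}.
\end{equation}
This is the only place where the condition on the $\kappa_i$ is used.

\begin{lemma}\label{fibre}
Let $y\geq1$, and let $\mathcal{Q}$ be a set of admissible powers of distinct primes greater than $y$. For all $i$ and $e$,
\[
\sum_{\substack{q\in\mathcal{Q}\text{ of type }i\\ r_i(q)=e}}\ \prod_{j\neq i}\frac1{r_j(q)}\ll\frac{H}{\log(2ye)}.
\]
\end{lemma}

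\begin{proof}
The primes underlying the $q$ in this sum divide $u_i(e)$, so the sum of their logarithms is at most $He^{\kappa_i}$. By Lemma \ref{count}, there are $O(He^{\kappa_i}/\log(2ye))$ of them. By \eqref{type}, each term is at most $e^{-\kappa_i}$.
\end{proof}

\begin{lemma}\label{tail}
For $y\geq2$ and all $N\geq1$, the number of $\bn\in[1,N]^g$ such that $D(\bn)$ has a prime factor greater than $y$ is $O(H^sN^g(\log y)^{-\delta})$.
\end{lemma}

\begin{proof}
It is enough to count the $\bn$ for which $D(\bn)$ has such a prime factor $p$ of a given type $i$. Fix $n_i$. By \eqref{rank}, we must have $r_i(p)\mid n_i$, and for each such $p$ there are at most $N^{g-1}\prod_{j\neq i}r_j(p)^{-1}$ choices of the other coordinates. We sum over the divisors $e=r_i(p)$ of $n_i$ and apply Lemma \ref{fibre}. This shows that the number of choices of the other coordinates is
\[
\ll N^{g-1}\min\left(1,H\Delta_y(n_i)\right)\leq N^{g-1}H^s\Delta_y(n_i)^s .
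\]
Now sum over $n_i$ and use Lemma \ref{moment}.
\end{proof}

\subsection{Existence of the densities}

Fix $d$. For $y\geq\max(d,2)$, let $\mathcal{A}_y$ be the set of $\bn$ with $\ord_pD(\bn)=\ord_pd$ for all $p\leq y$. By \eqref{rank}, this set is periodic, so it has a density. The sets $\mathcal{A}_y$ decrease, and they contain $\{\bn:D(\bn)=d\}$. If $\bn\in\mathcal{A}_y$ and $D(\bn)\neq d$, then $D(\bn)$ has a prime factor greater than $y$. By Lemma \ref{tail}, the density $c_d$ exists and is the limit of the densities of the $\mathcal{A}_y$.

Clearly $\sum_dc_d\leq1$. For a fixed prime $p$, the set of $\bn$ with $p^k\mid D(\bn)$ is empty or has density at most $1/r_1(p^k)$, and this tends to 0 as $k\to\infty$. Given $\varepsilon>0$, we may therefore choose first $y$, by Lemma \ref{tail}, and then $k$, so that $D(\bn)$ divides $\prod_{p\leq y}p^k$ outside a set of upper density at most $\varepsilon$. Hence $\sum_dc_d=1$.

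\subsection{Positivity}

Let $d_0=D(1,\dots,1)$. It divides every $D(\bn)$. Let $\mathcal{Q}$ be the set of admissible prime powers of the form $p^{\ord_p(d_0)+1}$. Then $D(\bn)=d_0$ if and only if no $q\in\mathcal{Q}$ divides $D(\bn)$. Moreover,
\begin{equation}\label{notone}
(r_1(q),\dots,r_g(q))\neq(1,\dots,1)\qquad\text{for all }q\in\mathcal{Q}.
\end{equation}
Say that $q$ \emph{hits} a point $\bn\in\widehat\Z^g$ if $r_i(q)\mid n_i$ for all $i$. By the previous subsection, $c_{d_0}$ is the $\mu^g$-measure of the set of points hit by no $q\in\mathcal{Q}$.

\begin{lemma}\label{rough}
For $z\geq2$, the set of points hit by some $q\in\mathcal{Q}$ has $\mu_z^g$-measure
\[
O\left(\frac Hz+\Big(\frac{H}{\log z}\Big)^s\right).
\]
\end{lemma}

\begin{proof}
Only those $q$ for which no $r_j(q)$ has a prime factor $\leq z$ can hit a point of $\Omega_z^g$. We consider those of a given type $i$, and we fix $n_i\in\Omega_z$. If $r_i(q)\mid n_i$, then $q$ hits $\bn$ with probability $\prod_{j\neq i}r_j(q)^{-1}$ with respect to the other coordinates.

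Suppose that $r_i(q)=1$. Then $q\mid u_i(1)$, so there are $O(H)$ such $q$. By \eqref{notone}, some $r_j(q)$ is greater than 1, and hence greater than $z$. These $q$ contribute $O(H/z)$.

For the remaining $q$, the number $e=r_i(q)$ is a divisor of $n_i$ greater than $z$. By Lemma \ref{fibre} with $y=1$, the probability that one of them hits $\bn$ is
\[
\ll\min\left(1,H\Delta_z^*(n_i)\right)\leq H^s\Delta_z^*(n_i)^s.
\]
We integrate over $n_i$ using Lemma \ref{moment}, and sum over $i$.
\end{proof}

Take $z=\exp(CH)$, where $C=C(g,\kappa_1,\dots,\kappa_g)$ is so large that the measure in Lemma \ref{rough} is at most $1/2$. Then
\[
c_{d_0}\geq\frac12\,\mu(\Omega_z)^g=\frac12\prod_{p\leq z}\Big(1-\frac1p\Big)^g\gg H^{-g}.
\]

Now let $d=D(k_1,\dots,k_g)$ be any value of $D$. The sequences $n\mapsto u_i(k_in)$ are strong divisibility sequences, and they satisfy the growth condition with a larger $H$. The greatest common divisor of their first terms is $d$. By what we have just proved, $D(k_1n_1,\dots,k_gn_g)=d$ on a set of $\bn$ of positive density. Hence $c_d>0$. This proves part (a).

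\subsection{Sharpness}

Assume that $\sum\theta_i<1$. Choose $0<\eta\leq1$ with $\sigma=(1+\eta)\sum\theta_i<1$. For $t\geq1$ put $T_t=2^{2^t}$, and let $I_{t,i}$ be the set of primes in the interval
\[
\big(T_t^{\theta_i},\,T_t^{(1+\eta)\theta_i}\big].
\]
For fixed $i$, these sets are disjoint. The set $\mathcal{R}_t=I_{t,1}\times\dots\times I_{t,g}$ has at most $T_t^\sigma$ elements. List the elements of $\mathcal{R}_1,\mathcal{R}_2,\dots$ in this order, and attach the $k$th prime to the $k$th element. Write $p(\mathbf r)$ for the prime attached to $\mathbf r$. Then $\log p(\mathbf r)\ll\log T_t$ for $\mathbf r\in\mathcal{R}_t$. Define
\[
u_i(n)=\prod_{\mathbf r:\ r_i\mid n}p(\mathbf r).
\]
These are strong divisibility sequences.

A prime $e\in I_{t,i}$ is the $i$th entry of at most $T_t^{\sigma-\theta_i}$ tuples. The sum of $\log p(\mathbf r)$ over these tuples is
\[
\ll T_t^{\sigma-\theta_i}\log T_t\ll T_t^{1-\theta_i}=T_t^{\kappa_i\theta_i}\leq e^{\kappa_i}.
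\]
If $n$ has $k$ distinct prime factors, each of them is at most $n/2^{k-1}$. Thus
\[
\log u_i(n)\ll k\,2^{-(k-1)\kappa_i}n^{\kappa_i}\ll n^{\kappa_i}.
\]

Let $\mathcal{E}_t$ be the periodic set of $\bn$ such that every $n_i$ has a prime factor in $I_{t,i}$. The sets $\mathcal{E}_t$ are independent by the Chinese remainder theorem. Their densities tend to $(\eta/(1+\eta))^g>0$ by Mertens' theorem. So for every $t_0$, the complement of $\bigcup_{t\geq t_0}\mathcal{E}_t$ has density zero. If $\bn\in\mathcal{E}_t$, then $D(\bn)$ is divisible by $p(\mathbf r)$ for some $\mathbf r\in\mathcal{R}_t$, and these primes exceed any given $d$ when $t$ is large. This proves part (b), and completes the proof of Theorem \ref{main2}.

\section{Proof of Theorem \ref{main3}}\label{sec4}

In this section implied constants depend on the field, the $a_i$ and the polynomials in question. Polynomials are Laurent polynomials. We may assume that $y$ is large, so any fixed finite set of primes can be ignored. When $k$ variables are involved, we write $e_i(\p)$ for the order of $a_i$, and we put
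\[
m(\p)=\min_{i\leq k}e_i(\p),\qquad M(\p)=\max_{i\leq k}e_i(\p),\qquad
\Gamma_\p=\prod_{i\leq k}\langle a_i\bmod\p\rangle\subset(\F_\p^*)^k.
\]
For a polynomial $R$, let $\rho_R(\p)$ be the proportion of the points of $\Gamma_\p$ at which $R$ vanishes modulo $\p$. The usual induction on the number of variables shows that, for $R\neq0$,
\begin{equation}\label{SZ}
\rho_R(\p)\ll\frac1{m(\p)},\qquad \#\{\bn\in[1,N]^k:R(\ba^{\bn})=0\}\ll N^{k-1}.
\end{equation}
If $\bn\in[1,N]^k$ and $R(\ba^{\bn})\neq0$, then $h(R(\ba^\bn))\ll N$. So by \eqref{weight} and Lemma \ref{count},
\begin{equation}\label{omega}
\#\{\p:\p\mid R(\ba^\bn)\}\ll N/\log(2N).
\end{equation}

\subsection{Zeros modulo a prime}

We begin with the elimination step of the geometric sieve \cite{Eke,Poo}.

\begin{lemma}\label{elim}
Let $F,G$ be non-zero coprime polynomials in $g\geq2$ variables, and let $1\leq i\leq g$. Write $x'$ for the variables other than $x_i$. There are non-zero polynomials $R_i,F_i,G_i$ in $x'$, with $F_i$ and $G_i$ coprime, and an integer $L\geq1$, such that the following hold for all but finitely many $\p$ and all $\xi'\in(\F_\p^*)^{g-1}$.
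\begin{itemize}
\item[(a)] If $F$ and $G$ have a common zero in $(\F_\p^*)^g$ above $\xi'$, then $R_i(\xi')=0$.
\item[(b)] If $\xi'$ is not a common zero of $F_i$ and $G_i$, then $F$ and $G$ have at most $L$ common zeros above $\xi'$.
\end{itemize}
\end{lemma}

\begin{proof}
By Gauss's lemma, $F$ and $G$ are coprime in $K(x')[x_i^{\pm1}]$. Clearing denominators in a B\'ezout identity gives a non-zero $R_i(x')$ in the ideal $(F,G)$. This proves (a).

Consider the coefficients of $F$ and $G$ as polynomials in $x_i$. They have no common factor. Let $F_i$ be a non-zero one. Since $K$ is infinite, some non-zero $K$-linear combination $G_i$ of the coefficients is divisible by no irreducible factor of $F_i$. If $F_i$ or $G_i$ does not vanish at $\xi'$, then one of $F(\xi',x_i)$ and $G(\xi',x_i)$ is a non-zero polynomial of bounded degree. This proves (b).
\end{proof}

\begin{lemma}\label{codim2}
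Two non-zero coprime polynomials in $k$ variables vanish simultaneously on a proportion $O(m(\p)^{-2})$ of $\Gamma_\p$.
\end{lemma}

\begin{proof}
If $k=1$, they have no common zero modulo all but finitely many primes. If $k\geq2$, apply Lemma \ref{elim} with $i=k$. The points above common zeros of $F_k$ and $G_k$ are covered by induction. The other common zeros make up a proportion at most $\rho_{R_k}(\p)L/e_k(\p)$, and we conclude by \eqref{SZ}.
\end{proof}

We call $R$ a \emph{binomial} if it is a unit multiple of $x^\lambda-c$, with $\lambda\in\Z^k\setminus\{0\}$ and $c\in K^*$. For other polynomials the first bound in \eqref{SZ} can be improved.

\begin{lemma}\label{nonbin}
Let $R$ be absolutely irreducible and not a binomial. If $p$ is the characteristic of $\F_\p$, then
\[
\rho_R(\p)\ll m(\p)^{-4/3}+1/p.
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is an ordinary polynomial, of degree at most $L$ in each variable, and that $p>L$. The set of exponents occurring in $R$ does not lie on a line. Otherwise $R$ would be a monomial times a polynomial in a single monomial, and so a product of binomials over $\overline K$. After renumbering the variables, the projection of this set to the first two coordinates does not lie on a line.

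For each non-zero $(\alpha,\beta)\in\Z^2$ with $|\alpha|,|\beta|\leq L$, put
\[
\vartheta_{\alpha,\beta}=\beta x_1\frac{\partial}{\partial x_1}-\alpha x_2\frac{\partial}{\partial x_2}.
\]
This operator multiplies $x^\nu$ by $\beta\nu_1-\alpha\nu_2$, which is not constant on the exponents of $R$. So $\vartheta_{\alpha,\beta}R$ is not a scalar multiple of $R$. Its Newton polytope lies in that of $R$, so it is not a multiple of $R$ at all. Hence $R$ and $\vartheta_{\alpha,\beta}R$ are coprime.

Let $\xi\in\Gamma_\p$ be a zero of $R$, and let $\overline R(x_1,x_2)=R(x_1,x_2,\xi_3,\dots,\xi_k)$ be the corresponding polynomial over $\F_\p$. If $\overline R=0$, then every $\vartheta_{\alpha,\beta}R$ vanishes at $\xi$. Suppose next that $(\xi_1,\xi_2)$ lies on a component of the curve $\overline R=0$ which is a translate of a subtorus. This component has an equation $x_1^\alpha x_2^\beta=c$ with $|\alpha|,|\beta|\leq L$. The operator $\vartheta_{\alpha,\beta}$ kills $x_1^\alpha x_2^\beta-c$, so $\vartheta_{\alpha,\beta}R$ again vanishes at $\xi$. By Lemma \ref{codim2}, the zeros of these two kinds make up a proportion $O(m(\p)^{-2})$ of $\Gamma_\p$.

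For fixed $\xi_3,\dots,\xi_k$, the remaining zeros lie on at most $2L$ irreducible curves to which Lemma \ref{CZ} applies. Their number is $\ll(e_1e_2)^{1/3}+e_1e_2/p$, where $e_j=e_j(\p)$. Dividing by $e_1e_2$ gives the result.
\end{proof}

\subsection{The prime divisors of one polynomial}

Let $R\neq0$ be a polynomial in $k\geq1$ variables. If $R(\ba^\bn)\neq0$, put
\[
\Phi_y(\bn)=\sum_{\substack{\p\mid R(\ba^\bn)\\ \Nm\p>y}}\frac1{M(\p)},
\]
and otherwise put $\Phi_y(\bn)=0$. The next proposition is the main step.

\begin{proposition}\label{key}
For all large $y$,
\[
\limsup_{N\to\infty}\frac1{N^k}\sum_{\bn\in[1,N]^k}\min(1,\Phi_y(\bn))\ll(\log y)^{-\delta}.
\]
\end{proposition}

\begin{proof}
Enlarge $K$ so that $R$ splits into absolutely irreducible factors. A prime above $\p$ has norm at least $\Nm\p$ and gives the same orders $e_i$. So $\Phi_y$ is at most the sum of the corresponding functions for the factors, and we may assume that $R$ is absolutely irreducible.

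By \eqref{omega}, the primes with $M(\p)>N$ contribute $O(1/\log N)$ to $\Phi_y(\bn)$. If $M(\p)\leq N$, the box $[1,N]^k$ can be covered by complete periods of total size at most $(2N)^k$. Then $\p$ divides $R(\ba^\bn)$ for at most $(2N)^k\rho_R(\p)$ points of the box. Hence the limit superior in the statement is at most $2^k\Sigma$, where
\[
\Sigma=\sum_{\Nm\p>y}\frac{\rho_R(\p)}{M(\p)}.
\]
In the first two cases below we estimate $\Sigma$. We group the primes according to $E\leq M(\p)<2E$, with $E$ a power of 2. By Lemma \ref{orders}(b), only values $E\gg\log y$ occur.

\medskip
\emph{Case 1: $R$ is not a binomial.} Let $A\leq E$ be a power of 2. By Lemma \ref{orders}(b), there are $O(A^2)$ primes with $A\leq m(\p)<2A$. At most $[K:\Q]$ of them share a characteristic $p$, so the sum of $1/p$ over them is $O(\log 2A)$. By Lemma \ref{nonbin}, the pair $(A,E)$ contributes
\[
\ll\frac{A^{2/3}+\log 2A}{E}\ll\frac{A^{2/3}}E.
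\]
Summing over $A\leq E$, and then over $E$, gives $\Sigma\ll(\log y)^{-1/3}$.

\medskip
For the other cases we may take $R=x^\lambda-c$. Let $V=\langle a_1^{\lambda_1},\dots,a_k^{\lambda_k}\rangle$ and $V'=\langle V,c\rangle$. The rank of $V'$ is at least 1.

\medskip
\emph{Case 2: $V'$ has rank at least 2.} The map $\xi\mapsto\xi^\lambda$ is a homomorphism from $\Gamma_\p$ onto $V_\p$. So $\rho_R(\p)=0$ unless $c$ reduces into $V_\p$, and in that case $\rho_R(\p)=1/\#V'_\p$. Let $A$ be a power of 2. By Lemma \ref{orders}(b) and (c), the number of primes with $A\leq\#V'_\p<2A$ and $E\leq M(\p)<2E$ is
\[
\ll\min(A^{3/2},E^2)\leq A^{9/10}E^{4/5}.
\]
They contribute $O(A^{-1/10}E^{-1/5})$. Hence $\Sigma\ll(\log y)^{-1/5}$.

\medskip
\emph{Case 3: $V'$ has rank 1.} Here we estimate $\Phi_y$ directly. There are an element $b\in V'$ of infinite order and integers $w\geq1$, $v_0,\dots,v_k$ with
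\[
c^w=b^{v_0},\qquad a_i^{w\lambda_i}=b^{v_i}\quad(1\leq i\leq k).
\]
Choose $i$ with $\lambda_i\neq0$. Then $v_i\neq0$, and $e_b(\p)$ divides $v_ie_i(\p)$. So $M(\p)\gg e_b(\p)$. Put $\ell(\bn)=v_1n_1+\dots+v_kn_k-v_0$. If $\p\mid R(\ba^\bn)$, then $b^{\ell(\bn)}\equiv1\pmod\p$, that is, $e_b(\p)\mid\ell(\bn)$. When $\ell(\bn)\neq0$, Lemma \ref{orders}(a) gives
\[
\Phi_y(\bn)\ll\sum_{e\mid\ell(\bn)}\frac1e\cdot\frac e{\log(2ye)}\leq\Delta_y(|\ell(\bn)|).
\]
On $[1,N]^k$ we have $|\ell(\bn)|\ll N$, and $\ell$ takes each value at most $N^{k-1}$ times. Therefore, by Lemma \ref{moment},
\[
\frac1{N^k}\sum_{\bn\in[1,N]^k}\min(1,\Phi_y(\bn))\ll\frac1N+\frac1N\sum_{1\leq l\ll N}\Delta_y(l)^s\ll\frac1N+(\log y)^{-\delta}.
\]

Since $\delta<1/5$, the proposition holds in all three cases.
\end{proof}

\subsection{The sieve}

We now prove Theorem \ref{main3} by induction on $g$. If $g=1$, then $F$ and $G$ generate the unit ideal, and the set in question is empty for large $y$.

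Let $g\geq2$. Suppose that $\p$ divides $F(\ba^\bn)$ and $G(\ba^\bn)$, with $\Nm\p>y$. Choose $i$ so that $e_i(\p)$ is the largest of the $g$ orders. It is enough to treat each $i$ separately. Let $\bn'$ and $\ba'$ be obtained by omitting the $i$th coordinate. By Lemma \ref{elim}, one of the following holds.
\begin{itemize}
\item[(i)] $\p$ divides both $F_i(\ba'^{\bn'})$ and $G_i(\ba'^{\bn'})$.
\item[(ii)] $R_i(\ba'^{\bn'})=0$.
\item[(iii)] $\p$ divides $R_i(\ba'^{\bn'})\neq0$, and $n_i$ lies in one of at most $L$ residue classes modulo $e_i(\p)$, determined by $\p$ and $\bn'$.
\end{itemize}
The points $\bn$ of the first kind have upper density $O((\log y)^{-\delta})$ by induction. Those of the second kind have density zero by \eqref{SZ}.

For the third kind, fix $\bn'\in[1,N]^{g-1}$. Define $M(\p)$ and $\Phi_y$ using $R_i$ and the $g-1$ bases in $\ba'$. Our choice of $i$ gives $e_i(\p)\geq M(\p)$. So each prime in (iii) accounts for a proportion at most $L/M(\p)+L/N$ of the values $n_i\leq N$. By \eqref{omega}, the total proportion is at most
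\[
L\min(1,\Phi_y(\bn'))+O(1/\log N).
\]
We average over $\bn'$ and apply Proposition \ref{key}. This completes the proof of Theorem \ref{main3}.

\section{The distribution of greatest common divisors}

\subsection{Coprime polynomials at exponential points}

Let $a_1,\dots,a_g$ be integers with $|a_i|\geq2$. Let $F,G\in\Z[x_1,\dots,x_g]$ be non-zero and coprime in $\Q[x_1,\dots,x_g]$. By \eqref{SZ}, we have $F(\ba^\bn)\neq0$ outside a set of density zero. For such $\bn$, let $D(\bn)$ be the largest divisor of $\gcd(F(\ba^\bn),G(\ba^\bn))$ that is prime to $a_1\cdots a_g$.

\begin{corollary}\label{dist}
For every $d\geq1$, the set $\{\bn:D(\bn)=d\}$ has a density, and these densities add up to 1. In particular, if $f(\bn)\to\infty$ as $\max_in_i\to\infty$, then $D(\bn)\leq f(\bn)$ for almost all $\bn$.
\end{corollary}

\begin{proof}
Let $p\nmid a_1\cdots a_g$. The closure of $\langle a_i\rangle$ in $\Z_p^*$ is an infinite compact group, so its Haar measure has no atoms. By Fubini's theorem and induction on $g$, the zeros of $F$ have measure zero in the product of these closures. Hence the density of the $\bn$ with $p^k\mid F(\ba^\bn)$ tends to 0 as $k\to\infty$.

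Let $\varepsilon>0$. By Theorem \ref{main3} and the last remark, there is an integer $Q$ prime to $a_1\cdots a_g$ such that $D(\bn)\mid Q$ outside a set of upper density at most $\varepsilon$. Outside this set, $D(\bn)$ equals $\gcd(F(\ba^\bn),G(\ba^\bn),Q)$, which is a periodic function of $\bn$. As $\varepsilon$ is arbitrary, every set $\{\bn:D(\bn)=d\}$ has a density. The densities of the divisors of $Q$ add up to at least $1-\varepsilon$.
\end{proof}

\begin{remark}
In this generality a value that occurs need not have positive density. Take
\[
a_1=a_2=2,\qquad F=(x_1+2)(x_2+2),\qquad G=x_1^2+x_2^2-8.
\]
Then $D(1,1)=1$. For any other $\bn$, let $2^k$ be the largest power of 2 dividing both $n_1-1$ and $n_2-1$. Modulo $2^{2^k}+1$, both $2^{n_1}$ and $2^{n_2}$ are congruent to $\pm2$, and at least one is congruent to $-2$. So $2^{2^k}+1$ divides $D(\bn)$, and the value 1 is taken exactly once. Thus the positivity in Theorem \ref{main1} is not a formal consequence of the sieve.
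\end{remark}

\subsection{$S$-unit points}

Hassett and Tschinkel \cite{HT} asked whether potential density of integral points survives the removal of a closed subset of codimension at least 2. For split tori, Theorem \ref{main3} gives a statistical form of this that needs no extension of the field and no increase in the rank. Let $U_1,\dots,U_g$ be infinite finitely generated subgroups of $K^*$; for example, each may be a group of $S$-units of positive rank. Fix a basis of each $U_i$ modulo torsion. We count the points of $U_1\times\dots\times U_g$ by the largest absolute value of their exponents in these bases.

\begin{corollary}
Let $Z\subset\Gm^g$ be a closed subset of codimension at least 2, defined over $K$. The points of $U_1\times\dots\times U_g$ that reduce into $Z$ modulo some prime of norm greater than $y$ have upper density $O((\log y)^{-\delta})$.
\end{corollary}

\begin{proof}
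Choose non-zero coprime polynomials $F$ and $G$ vanishing on $Z$. Fix the torsion components $\zeta_i$ of the coordinates and the signs of the exponents. Points with a zero exponent have density zero. Now substitute $x_i=\zeta_ix_{i,1}\cdots x_{i,r_i}$, where $r_i$ is the rank of $U_i$. The new ring is a Laurent polynomial ring over the old one, so $F$ and $G$ stay coprime. Apply Theorem \ref{main3}, taking the basis elements or their inverses as bases.
\end{proof}

\subsection{Elliptic divisibility sequences}

Let $E/\Q$ be an elliptic curve with an integral Weierstrass equation, and let $P\in E(\Q)$ be a non-torsion point. Write $x([n]P)=A_n/B_n^2$ in lowest terms, with $B_n=B_n(P)>0$. For a prime $p$ and $k\geq1$, the points with $\ord_p x\leq-2k$, together with the origin, form a subgroup \cite[Chapters IV and VII]{Sil2}. So $B_n$ is a strong divisibility sequence. The theory of the canonical height \cite[Section VIII.9]{Sil2} gives $\log B_n\ll n^2$. Theorem \ref{main2}(a), with $\kappa_1=\kappa_2=\kappa_3=2$, now gives the following form of Silverman's conjecture with independent indices.

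\begin{corollary}
Let $P_1,P_2,P_3$ be non-torsion rational points on elliptic curves $E_1,E_2,E_3$ over $\Q$. The triples $(n_1,n_2,n_3)$ with
\[
\gcd\big(B_{n_1}(P_1),B_{n_2}(P_2),B_{n_3}(P_3)\big)=\gcd\big(B_1(P_1),B_1(P_2),B_1(P_3)\big)
\]
have positive density.
\end{corollary}

Any of the three sequences may be replaced by $a^n-1$. We cannot prove the same statement for only two elliptic divisibility sequences. There $\sum 1/(\kappa_i+1)=2/3$, so by Theorem \ref{main2}(b) a proof would have to use more than their growth and their divisibility property.

\end{document}
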